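\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\hc}[1]{\mathcal H^{#1}_\infty}
\newcommand{\hi}{\mathcal H^{n-1}_\infty}
\newcommand{\bo}{\partial\Omega}

\title{Sobolev inequalities in arbitrary domains\\ with ordinary boundary traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sobolev inequality of order $m$ is shown to hold in every open set in $\rn$, with the classical exponent and a constant independent of the set, when the boundary enters only through Lebesgue norms of the function and of its derivatives up to the order $[\frac{m-1}2]$. This removes the nonlocal boundary seminorms from an inequality of Cianchi and Maz'ya. For estimates of the derivatives of order $h$, the least order of traces needed is found to be $[\frac{m+h-1}2]$. The results include the endpoint $p=1$ and Frostman measures of every dimension admissible in the whole space, and they allow for Hausdorff content in place of Hausdorff measure on the boundary. They follow from a pointwise estimate in which a set of small content is discarded at every scale.
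\end{abstract}

\section{Introduction}\label{intro}

This paper deals with Sobolev inequalities of order $m$ in an arbitrary open set $\Omega\subset\rn$, $n\ge2$, with constants independent of $\Omega$. Their prototype is Maz'ya's inequality \cite{Ma1}
\begin{equation}\label{mazya}
\|u\|_{L^{\frac{np}{n-p}}(\Omega)}\le C\big(\|\nabla u\|_{L^p(\Omega)}+\|u\|_{L^{\frac{p(n-1)}{n-p}}(\bo)}\big),\qquad 1\le p<n,
\end{equation}
where $\bo$ carries the Hausdorff measure $\hh$. Optimal constants are found in \cite{Ma1,MV}, and versions for functions of bounded variation in \cite{Ro}.

Iteration of \eqref{mazya} gives an inequality of order $m$ involving the traces of all derivatives up to the order $m-1$. Cianchi and Maz'ya \cite{CM1} discovered that traces up to the order $[\frac{m-1}2]$ suffice, and that this order is minimal. Here $[\cdot]$ denotes the integer part. Let $\mu$ be a Borel measure on $\Omega$ such that
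\begin{equation}\label{frost}
\mu(B\cap\Omega)\le C_\mu r_B^\alpha\quad\text{for every ball $B$,}
\end{equation}
where $r_B$ is the radius of $B$. Theorem 6.3 of \cite{CM1} states that, if $0\le h<m$, $1<p<\frac n{m-h}$ and $n-1<\alpha\le n$, then
\begin{equation}\label{cm}
\|\nabla^hu\|_{L^{\frac{\alpha p}{n-(m-h)p}}(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}+\sum_{j=h}^{m-1}\|G_j\|_{L^{\frac{p(n-1)}{n-(m-j)p}}(\bo)}\Big).
\end{equation}
For $j\ge1$, the function $G_j$ is an upper gradient in the spirit of Haj\l asz \cite{Ha}. It has to dominate a difference quotient of order $j$ of the traces, at all pairs of boundary points outside a null set. The boundary terms in \eqref{cm} are therefore nonlocal, and still measure smoothness up to the order $m-1$. This theory was carried over to the symmetric gradient in \cite{CM2}, and to further norms in \cite{CM3}. To the best of our knowledge, neither the boundary terms in \eqref{cm} nor its range have been improved for $m\geq2$.

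Our main result, Theorem \ref{main}, contains the inequality
\begin{equation}\label{new}
\|u\|_{L^{\frac{\alpha p}{n-mp}}(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}+\sum_{j=0}^{[\frac{m-1}2]}\|\nabla^ju\|_{L^{\frac{p(n-1)}{n-(m-j)p}}(\bo)}\Big)
\end{equation}
for $1\le p<\frac nm$ and $n-1\le\alpha\le n$. It also contains \eqref{cm}, and goes beyond it in the following respects.

\smallskip\noindent
$\bullet$ Only ordinary norms of traces are needed. For $\nabla^hu$, the traces of orders $h,\dots,[\frac{m+h-1}2]$ are used, and the last order cannot be lowered.

\smallskip\noindent
$\bullet$ The range of parameters is the same as in $\rn$, namely $\alpha>n-(m-h)p$ if $p>1$, and $\alpha\ge n-(m-h)$ if $p=1$. This holds both with ordinary traces and with upper gradients.

\smallskip\noindent
$\bullet$ Boundary norms are taken with respect to a Hausdorff content, of dimension $n-1$ if $\alpha\ge n-1$. The inequalities thus remain informative in domains with fractal boundary.

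\smallskip\noindent
$\bullet$ The reduction principle of \cite{CM1} for rearrangement-invariant norms holds under weaker hypotheses. For $h=0$ and $m\le4$, these characterize the inequalities with ordinary traces.

\smallskip
For $m=2$, inequality \eqref{new} contradicts the assertion, made in \cite[Example 7.1]{CM1} and repeated in \cite{CM3}, that the term containing $G_1$ cannot be dropped from \eqref{cm} when $h=0$. A surface area is underestimated in that example, as explained in Example \ref{exCM}. The theorems of \cite{CM1} are not affected.

The use of two-point Hermite interpolation on the chords of $\Omega$ is taken from \cite{CM1}; see also \cite[Section 1.6]{Ma2}. There, the one-dimensional formula is averaged over all directions, and one derivative is gained at a time. We use it instead to show that, where $|\nabla^hu|$ is too large, most chords are long. A Taylor polynomial of $u$ can then be transported, along segments in $\Omega$, to ever larger scales, and this forces $|\nabla^hu|$ to be large on a set of infinite measure. Only a fixed proportion of the lines is needed at each step, so that sets of small content may be ignored. This is what makes the endpoint cases accessible.

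Several ingredients have classical ancestors. The neglect of sets of small $(n-1)$-dimensional density recalls the Poincar\'e inequality of \cite{DCL}. Our boundary operator is a version of the John--Str\"omberg maximal function \cite{St}. The arguments for $p=1$ draw on Maz'ya's truncation method, and on the use of level sets in \cite{Ma2,MZ}. Reduction to a single Hardy inequality in regular domains is due to \cite{KP}, and to \cite{CPS} for measures.

Section \ref{over} displays some special cases, and Section \ref{prel} fixes the setting. The pointwise estimate is proved in Section \ref{point}, and is turned into rearrangement estimates in Section \ref{rearr}. The Sobolev inequalities are derived in Section \ref{ineq}, and their sharpness is discussed in Section \ref{sharp}.

\section{A first look at the results}\label{over}

In this section $u$ has bounded support and is smooth up to the boundary. No constant depends on $\Omega$. If $m=2$ and $1\le p<\frac n2$, then
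\begin{equation}\label{second}
\|u\|_{L^{\frac{np}{n-2p}}(\Omega)}\le C\big(\|\nabla^2u\|_{L^p(\Omega)}+\|u\|_{L^{\frac{p(n-1)}{n-2p}}(\bo)}\big).
\end{equation}
No derivative or difference quotient of $u$ appears on $\bo$. In the plane, the corresponding inequality is
$$\|u\|_{L^\infty(\Omega)}\le C\big(\|\nabla^2u\|_{L^1(\Omega)}+\|u\|_{L^\infty(\bo)}\big).$$
For $m=3$ and $m=4$, a Lebesgue norm of $\nabla u$ on $\bo$ is the only further term required.

At the lower end of the range of measures, let $m<n$ and let \eqref{frost} hold with $\alpha=n-m$. Then
$$\int_\Omega|u|\,d\mu\le C\Big(\int_\Omega|\nabla^mu|\,dx+\sum_{j=0}^{[\frac{m-1}2]}\int_{\bo}|\nabla^ju|\,d\hc{n-m+j}\Big),$$
where the boundary integrals are Choquet integrals with respect to Hausdorff contents. For $\Omega=\rn$, this is Maz'ya's trace inequality \cite[Section 1.4]{Ma2}; see also \cite{Ad2}.

If $m=2$, $h=1$, and only the trace of $u$ is available, upper gradients cannot be replaced with Lebesgue norms. In this case \eqref{cm} extends to the double endpoint $p=1$, $\alpha=n-1$:
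$$\int_\Omega|\nabla u|\,d\mu\le C\Big(\int_\Omega|\nabla^2u|\,dx+\int_{\bo}G\,d\hi\Big),$$
whenever $|u(x)-u(y)|\le|x-y|(G(x)+G(y))$ for $x,y\in\bo$.

\section{Preliminaries}\label{prel}

Throughout, $\Omega$ is any open set in $\rn$, $n\ge2$, the integers $m,h$ satisfy $0\le h<m$, and
$$d=m-h.$$
Unless otherwise stated, constants depend only on $n$, $m$, and on the exponents and the constant $C_\mu$ in the relevant statement. Balls are open, $|E|$ is the Lebesgue measure of $E$, and $\omega_n$ is the measure of the unit ball. The measure $\mu$ and the function $|\nabla^mu|$ are extended by $0$ outside $\Omega$. For $0<s<n$ we set $I_sf(x)=\int_{\rn}|x-y|^{s-n}f(y)\,dy$.

The Hausdorff content of dimension $\beta>0$ is $\hc\beta(E)=\inf\sum_ir_{B_i}^\beta$, the infimum being taken over all countable coverings of $E$ by balls. One has $\hi\le C\hh$. If $\beta\le\alpha$, then
\begin{equation}\label{compare}
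\hc\alpha(E)\le\hc\beta(E)^{\alpha/\beta},\qquad\text{and}\qquad\mu(E)\le C_\mu\hc\beta(E)^{\alpha/\beta}\quad\text{under \eqref{frost}.}
\end{equation}
Vitali's covering lemma will be used in the following form.

\smallskip\noindent
(V) If $\nu$ is a finite Borel measure and $\beta,t>0$, there are countably many balls $B_i$, with $\sum_ir_{B_i}^\beta\le5^\beta\nu(\rn)/t$, such that every ball $B$ with $\nu(B)>tr_B^\beta$ lies in one of them.

\smallskip
If $\nu$ is a measure or a content, we set $g^*_\nu(s)=\inf\{t\ge0:\nu(\{|g|>t\})\le s\}$, and omit $\nu$ when it is the Lebesgue measure. The Lorentz functionals are
$$\|g\|_{L^{r,\varrho}(\nu)}=\|s^{\frac1r-\frac1\varrho}g^*_\nu(s)\|_{L^\varrho(0,\infty)},$$
and $L^r=L^{r,r}$. Thus, for $r<\infty$,
$$\|g\|_{L^r(\nu)}^r=\int_0^\infty\nu(\{|g|^r>t\})\,dt,\qquad\|g\|_{L^{r,1}(\nu)}=r\int_0^\infty\nu(\{|g|>t\})^{\frac1r}\,dt.$$
The latter is a norm if $\nu$ is a measure and $r\ge1$. Given a rearrangement-invariant space $X$ on $(0,\infty)$ (see \cite{BS}), we write $\|g\|_{X(\nu)}=\|g^*_\nu\|_X$. Each of these functionals with $\nu=\hi$ is bounded by a constant times the same functional with $\nu=\hh$.

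Our trial functions are those for which
\begin{equation}\label{class}
u\in W^{m,1}_{\rm loc}(\Omega)\qquad\text{and}\qquad|\{x\in\Omega:|\nabla^hu(x)|>t\}|<\infty\quad\text{for every }t>0.
\end{equation}
The second condition is automatic if $u$ has bounded support or $|\Omega|<\infty$. Here $\nabla^ju$ is the symmetric tensor of the derivatives of order $j$, with its Euclidean norm, and $\partial_\vartheta^ju=\nabla^ju[\vartheta,\dots,\vartheta]$. We fix a Borel representative of $\nabla^mu$. For $j<m$, we give $\nabla^ju$ its Lebesgue value at each Lebesgue point, and the value $0$ elsewhere in $\Omega$. For the measures considered below, $\mu$-almost every point is a Lebesgue point of $\nabla^hu$ (see \cite{AH,Ad2}), so that this representative is the usual trace. On the boundary we set
$$|\nabla^ju|(y)=\limsup_{\Omega\ni x\to y}|\nabla^ju(x)|\qquad\text{for }y\in\bo.$$
This has its ordinary meaning if $u\in C^j(\overline\Omega)$.

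Let $\sigma$ be the normalized surface measure on $\mathbb S^{n-1}$. For a Borel set $\mathcal E$ of lines, define
$$\Lambda(\mathcal E)=\frac1{\omega_{n-1}}\int_{\mathbb S^{n-1}}\hh(\{z\in\vartheta^\perp:z+\R\vartheta\in\mathcal E\})\,d\sigma(\vartheta),\qquad\sigma_{\mathcal E}(y)=\sigma(\{\vartheta:y+\R\vartheta\in\mathcal E\}).$$
The lines meeting a ball $B$ have measure $r_B^{n-1}$. Hence the lines meeting a set $E$ lie in a Borel set of measure at most $\hi(E)$. By Fubini's theorem, for every Borel function $f\geq0$ and every ball $B$,
\begin{equation}\label{fubini}
\int\Big(\int_Lf\,d\mathcal H^1\Big)d\Lambda(L)=\frac1{\omega_{n-1}}\int_{\rn}f\,dx,\qquad\int_B\sigma_{\mathcal E}\,dy\le2\omega_{n-1}r_B\Lambda(\mathcal E).
\end{equation}
A line $L$ is called \emph{regular} if each $\nabla^ju$, $j<m$, is locally absolutely continuous on $L\cap\Omega$, with derivative given by $\nabla^{j+1}u$. By a standard property of Sobolev functions, $\Lambda$-almost every line is regular.

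The following notion allows us to treat ordinary traces and upper gradients at once. A \emph{chord} on a line $L$ is a bounded connected component of $L\cap\Omega$. Its endpoints belong to $\bo$.

\begin{definition}\label{control}
Functions $g_0,\dots,g_{d-1}:\bo\to[0,\infty]$ form a \emph{boundary control} for $\nabla^hu$ if, on $\Lambda$-almost every line, every chord $J$, with endpoints $a,b$, length $l$ and direction $\vartheta$, satisfies
\begin{equation}\label{chord}
\sup_J|\partial_\vartheta^hu|\le l^{d-1}\int_J|\nabla^mu|\,d\mathcal H^1+\sum_{k=0}^{d-1}l^k\big(g_k(a)+g_k(b)\big).
\end{equation}
\end{definition}

Let us recall the upper gradients of \cite{CM1}. For $i\ge1$, set
$$\Delta_iu(x,y)=\sum_{|\gamma|\le i-1}\frac{(2i-2-|\gamma|)!}{(i-1-|\gamma|)!\,\gamma!}\,\frac{(y-x)^\gamma}{|y-x|^{2i-1}}\big[(-1)^{|\gamma|}D^\gamma u(y)-D^\gamma u(x)\big].$$
Given $u\in C^{[\frac{m-1}2]}(\overline\Omega)$, the nonnegative functions $G_0,\dots,G_{m-1}$ are required to satisfy $|u(x)|\le G_0(x)$ and
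$$|\Delta_iu(x,y)|\le G_{2i-1}(x)+G_{2i-1}(y),\qquad\sum_{s=1}^n|\Delta_i(\partial_{x_s}u)(x,y)|\le G_{2i}(x)+G_{2i}(y)$$
for all $x\ne y$ outside an $\hh$-null subset of $\bo$.

\begin{proposition}\label{controls}
Let $u\in W^{m,1}_{\rm loc}(\Omega)$. With a suitable $C=C(m)$, each of the following choices is a boundary control for $\nabla^hu$:

\noindent{\rm(i)} $g_k=C|\nabla^{h+k}u|$ for $k\le[\frac{d-1}2]$, and $g_k=0$ otherwise;

\noindent{\rm(ii)} $g_k=CG_{h+k}$ for $0\le k\le d-1$, provided that $u\in C^{[\frac{m-1}2]}(\overline\Omega)$.
\end{proposition}

\begin{proof}
Consider a chord $J$ on a regular line. We may assume that the integral in \eqref{chord} is finite. Then $\psi(t)=u(a+t\vartheta)$ belongs to $W^{m,1}(0,l)\subset C^{m-1}[0,l]$. Iterating the inequality $\max|\phi|\le\min|\phi|+\int_0^l|\phi'|$ gives
\begin{equation}\label{onedim}
\max_{[0,l]}|\phi|\le l^{d-1}\int_0^l|\phi^{(d)}|\,dt+\sum_{k=0}^{d-1}l^k\min_{[0,l]}|\phi^{(k)}|\qquad\text{for }\phi\in W^{d,1}(0,l).
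\end{equation}

(i) Let $P$ be the polynomial of degree at most $d-1$ such that $\phi=\psi^{(h)}-P$ has zeros of multiplicity at least $[\frac{d+1}2]$ at $0$ and $[\frac d2]$ at $l$. By Rolle's theorem, all the minima in \eqref{onedim} vanish. By scaling,
$$\max_{[0,l]}|P|\le C\sum_{k\le[\frac{d-1}2]}l^k\big(|\psi^{(h+k)}(0)|+|\psi^{(h+k)}(l)|\big).$$
Inequality \eqref{chord} follows.

(ii) Almost every line misses the exceptional null subset of $\bo$. If $2i-1\le m-1$, repeated integration by parts gives
$$\int_0^lt^{i-1}(l-t)^{i-1}\psi^{(2i-1)}(t)\,dt=(-1)^{i-1}(i-1)!\,l^{2i-1}\Delta_iu(a,b).$$
By the mean value theorem, $\min|\psi^{(2i-1)}|\le C|\Delta_iu(a,b)|$. If $2i\le m-1$, the same argument applied to $\partial_\vartheta u$ gives $\min|\psi^{(2i)}|\le C|\Delta_i(\partial_\vartheta u)(a,b)|$. Hence $\min|\psi^{(j)}|\le C(G_j(a)+G_j(b))$ for $0\le j\le m-1$, and \eqref{chord} follows from \eqref{onedim} with $\phi=\psi^{(h)}$.
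\end{proof}

We finally fix three constants. Let $\eta=2^{-n-4}$, and choose $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eps}
2^{n+2}(m+3)\omega_{n-1}\varepsilon\le\eta\,\omega_n.
\end{equation}
There exists $\kappa=\kappa(n,m)\in(0,1)$ such that
\begin{equation}\label{remez}
\big|\{y\in B:|P(y)|<\kappa\sup\nolimits_B|P|\}\big|\le\eta|B|,\qquad\sigma\big(\{\vartheta:|T[\vartheta,\dots,\vartheta]|<\kappa|T|\}\big)\le\eta
\end{equation}
for every ball $B$, every symmetric tensor $T$ of order $h$, and every polynomial $P$ of degree less than $m$ with values in such tensors. This follows by scaling and compactness, since the zero set of a nontrivial polynomial is negligible.

\section{Pointwise estimates}\label{point}

We say that a set $E$ is \emph{thin} in a ball $B$ if $\hi(E\cap B)\le\varepsilon r_B^{n-1}$, and \emph{thick} in $B$ otherwise. For a Borel function $f\ge0$ on $\rn$ and a function $g\ge0$ on $\bo$, define
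\begin{align*}
A(f,B)&=\inf\Big\{r_B^{1-n}\int_{B\setminus E}f\,dy:\ E\text{ is a Borel set, thin in }B\Big\},\\
g_B&=\inf\big\{t\ge0:\ \{g>t\}\text{ is thin in }B\big\},
\end{align*}
with $\inf\emptyset=\infty$. The operators that enter our estimates are
$$W_df(x)=\sum_{j\in\Z}2^{j(d-1)}A(f,B_{2^j}(x)),\qquad\mathcal Af(x)=\sup_{B\ni x}A(f,B),\qquad M_kg(x)=\sup_{B\ni x}r_B^k\,g_B.$$
The last two functions are lower semicontinuous. Clearly $A(f_1+f_2,B)\le A(f_1,B)+r_B^{1-n}\int_Bf_2$. Hence, if $d<n$,
\begin{equation}\label{split}
W_d(f_1+f_2)\le W_df_1+CI_df_2,\qquad\mathcal A(f_1+f_2)\le\mathcal Af_1+CI_1f_2.
\end{equation}

\emph{In Sections \ref{point}--\ref{ineq}, $u$ satisfies \eqref{class}, $f=|\nabla^mu|$, $v=\nabla^hu$, and $g_0,\dots,g_{d-1}$ is any boundary control for $\nabla^hu$.}

\begin{theorem}\label{pointwise}{\bf[Pointwise estimate]}
There exists a constant $C=C(n,m)$ such that
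\begin{equation}\label{pw}
|\nabla^hu(x)|\le C\Big(W_df(x)+\sum_{k=0}^{d-1}M_kg_k(x)\Big)\qquad\text{for }x\in\Omega.
\end{equation}
If $|\Omega|<\infty$, only balls of radius at most $C|\Omega|^{1/n}$ need be retained in $W_d$ and $M_k$.
\end{theorem}

\begin{remark}
In particular, by \eqref{split} and Proposition \ref{controls}, if $m<n$, then
$$|u(x)|\le C\Big(\int_\Omega\frac{|\nabla^mu(y)|}{|x-y|^{n-m}}\,dy+\sum_{k=0}^{[\frac{m-1}2]}M_k(|\nabla^ku|)(x)\Big)\qquad\text{for }x\in\Omega.$$
\end{remark}

When $d=1$, we shall also need a variant with no sum over scales.

\begin{proposition}\label{level}
Let $d=1$ and $S_t=\{y\in\Omega:|v(y)|=t\}$. There exists $C_1=C_1(n,m)$ such that, if $x\in\Omega$ and
$$C_1\big(\mathcal Af(x)+M_0g_0(x)\big)<t<|v(x)|,$$
then $S_t$ is thick in $B_{2^j}(x)$ for some $j\in\Z$.
\end{proposition}

Both results rest on a lemma which passes from one scale to the next. Its setting is as follows. Fix $x\in\Omega$ and write $B_j=B_{2^j}(x)$. Suppose that a set $S$ and finite numbers $a_j$, $b$ are given such that, for every $j$,
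\begin{equation}\label{data}
S\text{ is thin in }B_j,\qquad a_j>A(f,B_j),\qquad b>\sum_{k=0}^{d-1}2^{jk}(g_k)_{B_j}.
\end{equation}
Choose a Borel set $E_j$ and numbers $t_{j,k}$ such that $E_j$ and the sets $\{g_k>t_{j,k}\}$ are thin in $B_j$, and
$$\int_{B_j\setminus E_j}f\,dy\le2^{j(n-1)}a_j,\qquad\sum_{k=0}^{d-1}2^{jk}t_{j,k}\le b.$$
We discard the lines $L$ of three kinds:
\begin{itemize}
\item those which are not regular, or on which \eqref{chord} fails;
\item those which meet $S$, $E_j$, or one of the sets $\{g_k>t_{j,k}\}$ inside $B_j$;
\item those for which $\int_{L\cap B_j\setminus E_j}f\,d\mathcal H^1>a_j/(\varepsilon\omega_{n-1})$.
\end{itemize}
By \eqref{fubini} and Chebyshev's inequality, they all lie in a Borel set $\mathcal E_j$ with $\Lambda(\mathcal E_j)\le(m+3)\varepsilon2^{j(n-1)}$. Call a point $y$ \emph{$j$-good} if $y\in\Omega\cap B_{j-1}$ and $\sigma_{\mathcal E_j}(y)\le\frac14$. By \eqref{fubini} and \eqref{eps},
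\begin{equation}\label{good}
|\{y\in\Omega\cap B_{j-1}:y\text{ is not $j$-good}\}|\le\eta|B_{j-1}|.
\end{equation}
For $y\in\Omega$, let $P_y(w)=\sum_{|\gamma|\le d-1}D^\gamma v(y)(w-y)^\gamma/\gamma!$.

\begin{lemma}\label{step}
There exist constants $C_1,C_2$, depending only on $n$ and $m$, with the following property. If $y$ is $j$-good and
$$|v(y)|>C_1\big(2^{j(d-1)}a_j+b\big),$$
then there is a set $D\subset B_j$ of $(j+1)$-good points, with $|D|\ge3\eta|B_j|$, such that for every $z\in D$ the segment $[y,z]$ lies on a regular line, is contained in $\Omega\setminus S$, and
\begin{equation}\label{taylor}
\sup_{B_j}|P_z-P_y|\le C_2\,2^{j(d-1)}a_j.
\end{equation}
\end{lemma}

\begin{proof}
Take $C_1=\kappa^{-1}\max\{2,(\varepsilon\omega_{n-1})^{-1}\}$. Let $\Theta$ be the set of directions $\vartheta$ such that $y+\R\vartheta\notin\mathcal E_j$ and $|\partial_\vartheta^hu(y)|\ge\kappa|v(y)|$. This set is symmetric, and $\sigma(\Theta)\ge\frac34-\eta\ge\frac12$ by \eqref{remez}.

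Let $\vartheta\in\Theta$. Both closed segments $[y,y\pm2^{j-1}\vartheta]$ lie in $B_j$. If neither were contained in $\Omega$, then $y$ would belong to a chord of direction $\vartheta$ and length at most $2^j$, with endpoints in $B_j$. Since its line has not been discarded, \eqref{chord} would give
$$\kappa|v(y)|\le\frac{2^{j(d-1)}a_j}{\varepsilon\omega_{n-1}}+2b,$$
contrary to our assumption. Therefore the directions $\vartheta\in\Theta$ for which $[y,y+2^{j-1}\vartheta]\subset\Omega$ have measure at least $\frac14$. These segments cover a subset of $\Omega\cap B_j$ of measure at least $\frac14|B_{j-1}|=4\eta|B_j|$. Let $D$ consist of its $(j+1)$-good points. By \eqref{good}, $|D|\ge3\eta|B_j|$.

If $z\in D$, then $[y,z]$ lies on a regular line, misses $S$, and $\int_{[y,z]}f\,d\mathcal H^1\le a_j/(\varepsilon\omega_{n-1})$. Along this segment,
$$\frac{d}{dt}P_{y+t\vartheta}(w)=\sum_{|\gamma|=d-1}\partial_\vartheta D^\gamma v(y+t\vartheta)\,\frac{(w-y-t\vartheta)^\gamma}{\gamma!}\qquad\text{for a.e. }t,$$
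since the other terms cancel. Integration in $t$ yields \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $\lambda=|v(x)|$, and suppose that \eqref{pw} fails with $C=8(C_1+C_2)/\kappa$. Then $\lambda>0$, so that $x$ is a Lebesgue point of $v$. We can choose $a_j$ and $b$ as in \eqref{data}, with $S=\emptyset$, in such a way that
\begin{equation}\label{small}
(C_1+C_2)\Big(\sum_{j\in\Z}2^{j(d-1)}a_j+b\Big)<\frac{\kappa\lambda}8.
\end{equation}
If $j_0$ is sufficiently negative, then $B_{j_0}\subset\Omega$ and, by \eqref{good}, there is a $j_0$-good point $w$ with $|v(w)|>\lambda/2$. Starting from $y_{j_0}=w$, we construct $j$-good points $y_j$, $j\ge j_0$, such that
\begin{equation}\label{induct}
|v(y_j)|\ge\frac{\kappa\lambda}8,\qquad|P_{y_j}(w)-v(w)|\le C_2\sum_{j_0\le i<j}2^{i(d-1)}a_i.
\end{equation}
Suppose that $y_j$ has been found. By \eqref{small}, Lemma \ref{step} applies to $y_j$ and provides a set $D$. By \eqref{small} and \eqref{induct},
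$$\sup_{B_j}|P_{y_j}|\ge|P_{y_j}(w)|\ge\lambda/4.$$
Hence, by \eqref{remez}, $|P_{y_j}|\ge\kappa\lambda/4$ on a subset of $D$ of measure at least $2\eta|B_j|$. At each point $z$ of this subset, \eqref{taylor} and \eqref{small} give $|v(z)|=|P_z(z)|\ge\kappa\lambda/8$. By \eqref{taylor} again, any such point can be taken as $y_{j+1}$.

The construction shows that
$$|\{z\in\Omega:|v(z)|\ge\kappa\lambda/8\}|\ge2\eta|B_j|\qquad\text{for every }j\ge j_0,$$
which contradicts \eqref{class}. If $|\Omega|<\infty$, the contradiction is reached at the first $j$ with $2\eta|B_j|>|\Omega|$, and only the balls $B_i$ with $i\le j+1$ have been used by then.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Suppose that $S_t$ is thin in every $B_j$. In \eqref{data}, take $S=S_t$, $a_j=a>\mathcal Af(x)$ and $b>M_0g_0(x)$, with $C_1(a+b)<t$. As above, for some $j$ there is a $j$-good point $y$ with $|v(y)|>t$. Let $D$ be given by Lemma \ref{step}. For $z\in D$, the function $|v|$ is continuous on $[y,z]$ and omits the value $t$. Hence $|v|>t$ on $D$, and the lemma applies again, with $j+1$, to any point of $D$. By induction $|\{|v|>t\}|=\infty$, contradicting \eqref{class}.
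\end{proof}

\section{Estimates in rearrangement form}\label{rearr}

Riesz potentials do not satisfy strong estimates on $L^1$. The removal of thin sets restores such estimates, as the first result of this section shows.

\begin{theorem}\label{L1}{\bf[Endpoint estimate]}
Let $d<n$, and let $\mu$ satisfy \eqref{frost} with $n-d\le\alpha\le n$. There exist constants $C_0=C_0(n,m)$ and $C$ such that, whenever $|\nabla^mu|=f_1+f_2$ with Borel functions $f_1,f_2\ge0$,
\begin{equation}\label{L1est}
\Big\|\Big(|\nabla^hu|-C_0I_df_2-C_0\sum_{k=0}^{d-1}M_kg_k\Big)_+\Big\|_{L^{\frac\alpha{n-d},1}(\Omega,\mu)}\le C\|f_1\|_{L^1(\Omega)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{rearrest}{\bf[Rearrangement estimate]}
Let $d$ and $\mu$ be as in Theorem \ref{L1}, let $\beta=\min\{\alpha,n-1\}$, and assume that $|\nabla^mu|\in L^1(\Omega)+L^\infty(\Omega)$. Then there is a non-increasing function $\varphi\ge0$ on $(0,\infty)$ such that
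\begin{equation}\label{major}
\int_0^t\varphi(r)\,dr\le\int_0^t|\nabla^mu|^*(r)\,dr\qquad\text{for }t>0,
\end{equation}
and, for suitable constants $c,C\ge1$,
\begin{equation}\label{re}
|\nabla^hu|^*_\mu(cs)\le C\Big(\int_{s^{n/\alpha}}^\infty r^{\frac dn-1}\varphi(r)\,dr+\sum_{k=0}^{d-1}\sup_{r\ge s^{\beta/\alpha}}r^{\frac k\beta}(g_k)^*_{\hc\beta}(r)\Big)\qquad\text{for }s>0.
\end{equation}
\end{theorem}

Three lemmas are needed. The first is a covering argument of a familiar kind; compare the weak type estimates for capacitary maximal functions in \cite{COS}.

\begin{lemma}\label{cover}
Let $0<\beta\le n-1$ and $\hc\beta(E)<\infty$. There are countably many balls $B_i$, with $\sum_ir_{B_i}^\beta\le C_3\hc\beta(E)$, such that every ball in which $E$ is thick lies in one of them. Here $C_3=C_3(n,m)\ge1$.
\end{lemma}

\begin{proof}
If $\hc\beta(E)=0$, then $E$ is thick in no ball, by \eqref{compare}. Otherwise, cover $E$ by balls $B_{r_i}(x_i)$ with $\sum_i r_i^\beta\le2\hc\beta(E)$, and let $\nu=\sum_i r_i^\beta\delta_{x_i}$. Let $E$ be thick in $B$. If $B$ meets some $B_{r_i}(x_i)$ with $r_i\ge r_B$, then $B\subset B_{3r_i}(x_i)$. If not, then
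$$\varepsilon r_B^{n-1}<\sum_{B_{r_i}(x_i)\cap B\ne\emptyset}r_i^{n-1}\le r_B^{n-1-\beta}\nu(2B).$$
It thus suffices to add to the balls $B_{3r_i}(x_i)$ those given by (V) with $t=2^{-\beta}\varepsilon$.
\end{proof}

\begin{lemma}\label{Mk}
Let $\mu$ satisfy \eqref{frost} with $\alpha>0$, let $0<\beta\le n-1$, $k\ge0$, and $g:\bo\to[0,\infty]$.

\noindent{\rm(i)} If $0<q<\infty$, $\beta\le\alpha+kq$ and $r=\frac{\beta q}{\alpha+kq}$, then $\|M_kg\|_{L^q(\mu)}\le C\|g\|_{L^r(\hc\beta)}$.

\noindent{\rm(ii)} If $\beta\le\alpha$, then $(M_kg)^*_\mu(Ct^{\alpha/\beta})\le C\sup_{r\ge t}r^{k/\beta}g^*_{\hc\beta}(r)$ for $t>0$.
\end{lemma}

\begin{proof}
(i) We may assume that the norm of $g$ is finite. For $j\in\Z$, let $B_{j,i}$, with radii $r_{j,i}$, be the balls associated with $\{g>2^j\}$ by Lemma \ref{cover}. If $g_B>2^j$, then $B\subset B_{j,i}$ for some $i$. Hence
$$(M_kg)^q\le\sum_{j,i}2^{(j+1)q}r_{j,i}^{kq}\chi_{B_{j,i}}.$$
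Since $\alpha+kq=\beta q/r$ and $q\ge r$,
$$\int(M_kg)^q\,d\mu\le C\sum_{j,i}\big(2^{jr}r_{j,i}^\beta\big)^{\frac qr}\le C\Big(\sum_j2^{jr}\hc\beta(\{g>2^j\})\Big)^{\frac qr}\le C\|g\|_{L^r(\hc\beta)}^q.$$

(ii) By \eqref{compare}, a set $E$ with $\hc\beta(E)\le\varepsilon r_B^\beta$ is thin in $B$. Thus
\begin{equation}\label{gB}
g_B\le g^*_{\hc\beta}(\varepsilon r_B^\beta)\qquad\text{for every ball }B.
\end{equation}
Let $\lambda>g^*_{\hc\beta}(t)$, and let $U$ be the union of the balls associated with $\{g>\lambda\}$ by Lemma \ref{cover}. Then $\mu(U)\le Ct^{\alpha/\beta}$. If $x\notin U$ and $B\ni x$, then $g_B\le\lambda$. Using this bound when $\varepsilon r_B^\beta\le t$, and \eqref{gB} otherwise, we obtain
$$M_kg(x)\le\varepsilon^{-k/\beta}\max\Big\{t^{k/\beta}\lambda,\ \sup_{r\ge t}r^{k/\beta}g^*_{\hc\beta}(r)\Big\}\qquad\text{for }x\notin U.$$
It remains to let $\lambda$ decrease to $g^*_{\hc\beta}(t)$.
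\end{proof}

\begin{lemma}\label{strong}
Let $\phi\in L^1(\rn)$ be a nonnegative Borel function. Then
\begin{equation}\label{strongA}
\int_0^\infty\hi(\{\mathcal A\phi>t\})\,dt\le C\|\phi\|_{L^1}.
\end{equation}
If $2\le d\le n$, there are countably many balls $B_i$ and numbers $c_i\ge0$ such that
\begin{equation}\label{strongW}
W_d\phi\le\sum_ic_i\chi_{B_i},\qquad\sum_ic_ir_{B_i}^{n-d}\le C\|\phi\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
The open set $O_t=\{\mathcal A\phi>t\}$ is the union of the balls $B$ with $A(\phi,B)>t$. Set $H(t)=\hi(O_t)$. By (V), $tH(t)\le5^{n-1}\|\phi\|_{L^1}$.

Let $K=2C_3$, and let $A(\phi,B)>t$. Either $O_{Kt}$ is thick in $B$, or it is admissible in the definition of $A(\phi,B)$. In the latter case, since $B\subset O_t$,
$$tr_B^{n-1}<\int_B\phi\,\chi_{O_t\setminus O_{Kt}}\,dy.$$
Lemma \ref{cover}, applied to the balls of the first kind, and (V), applied to those of the second, give
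$$H(t)\le C_3H(Kt)+\frac{5^{n-1}}t\int_{O_t\setminus O_{Kt}}\phi\,dy.$$
Let $e_j=K^jH(K^j)$, and let $b_j$ be the integral of $\phi$ over $O_{K^j}\setminus O_{K^{j+1}}$. Then $e_j\le\frac12e_{j+1}+5^{n-1}b_j$. Since $\{e_j\}$ is bounded, iteration yields $e_j\le5^{n-1}\sum_{i\ge0}2^{-i}b_{j+i}$. Hence $\sum_{j\in\Z}e_j\le2\cdot5^{n-1}\|\phi\|_{L^1}$, and \eqref{strongA} follows.

Next, $\mathcal A\phi\le\sum_j2^{j+1}\chi_{O_{2^j}}$. On covering each set $O_{2^j}$ and using \eqref{strongA}, we find balls $B'_i$ and numbers $c'_i\geq0$ with
$$\mathcal A\phi\le\sum_ic_i'\chi_{B_i'},\qquad\sum_ic_i'r_{B_i'}^{n-1}\le C\|\phi\|_{L^1}.$$
Let $2\le d\le n$. Since $A(\phi,B)\le|B|^{-1}\int_B\mathcal A\phi$, we have
$$W_d\phi\le CI_{d-1}(\mathcal A\phi)\le C\sum_ic_i'I_{d-1}\chi_{B_i'}.$$
Moreover, for every ball $B$,
$$I_{d-1}\chi_B\le C\sum_{j\ge0}r_B^{d-1}2^{-j(n-d+1)}\chi_{2^jB},\qquad\sum_{j\ge0}r_B^{d-1}2^{-j(n-d+1)}(2^jr_B)^{n-d}=2r_B^{n-1}.$$
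This proves \eqref{strongW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
We may assume that $f_1\in L^1$. Denote the norm in $L^{\frac\alpha{n-d},1}(\mu)$ by $\|\cdot\|$. By \eqref{compare},
\begin{equation}\label{char}
\|\chi_E\|\le C\hc{n-d}(E)\qquad\text{for every Borel set }E.
\end{equation}
If $d\ge2$, inequality \eqref{L1est} follows from \eqref{pw}, \eqref{split}, \eqref{strongW} with $\phi=f_1$, and \eqref{char}.

Let $d=1$, and let $S_t$ be as in Proposition \ref{level}. For $i=1,2$, let $\nu_t^i$ be the measure on $S_t$ with density $f_i/f$ with respect to $\hh$, the density being $\frac12$ where $f=0$. The coarea formula holds for precise representatives of scalar functions in $W^{1,1}_{\rm loc}$ \cite{MSZ}. Since $|\nabla|v||\le f$ a.e., it gives
\begin{equation}\label{coarea}
\int_0^\infty\!\!\int\psi\,d\nu_t^i\,dt\le\int_\Omega\psi f_i\,dy\qquad\text{for every Borel function }\psi\ge0.
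\end{equation}
Let $E_t^i$ be the set of points $x$ such that $\nu_t^i(B_{2^j}(x))>c\,2^{j(n-1)}$ for some $j\in\Z$. Since $\hi\le C\hh$, Proposition \ref{level} implies that, if $c=c(n,m)>0$ is small enough,
\begin{equation}\label{d1}
|v(x)|\le C_1\big(\mathcal Af(x)+M_0g_0(x)\big)+\int_0^\infty\chi_{E_t^1}(x)\,dt+\int_0^\infty\chi_{E_t^2}(x)\,dt.
\end{equation}
We have $\chi_{E_t^2}(x)\le c^{-1}\int|x-y|^{1-n}d\nu_t^2(y)$. Hence, by \eqref{coarea}, the last term does not exceed $c^{-1}I_1f_2(x)$.

The measure $\nu^1_t$ is finite for a.e. $t$, and $\nu_t^1(B_r(x))$ is jointly measurable, being an increasing limit of functions which are measurable in $t$ and continuous in $x$. By (V), $\hi(E_t^1)\le C\nu_t^1(\rn)$. Minkowski's inequality, \eqref{char} and \eqref{coarea} give
$$\Big\|\int_0^\infty\chi_{E_t^1}\,dt\Big\|\le C\int_0^\infty\nu_t^1(\rn)\,dt\le C\|f_1\|_{L^1}.$$
Finally, $\mathcal Af\le\mathcal Af_1+CI_1f_2$, and $\|\mathcal Af_1\|\le C\|f_1\|_{L^1}$ by \eqref{char} and \eqref{strongA}. Thus \eqref{d1} implies \eqref{L1est}.
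\end{proof}

\begin{proof}[Proof of Theorem \ref{rearrest}]
Set
$$w=\Big(|v|-C_0\sum_kM_kg_k\Big)_+,\qquad\Phi(\tau)=w^*_\mu(\tau^{\alpha/n}),\qquad F(t)=\int_{t/2}^\infty r^{\frac dn-1}f^*(r)\,dr.$$
We may assume that $F$ is finite, since otherwise $\varphi=f^*$ will do. Given $t>0$, let $f_2=\min\{f,f^*(t)\}$ and $f_1=f-f_2$. Then $\|f_1\|_{L^1}\le\int_0^tf^*$ and, by the Hardy--Littlewood inequality, $C_0I_df_2\le C_4F(t)$ for some constant $C_4$. Define
$$\psi_t(\tau)=\tau^{-\frac dn}\big(\Phi(\tau)-C_4F(t)\big)_+.$$
Theorem \ref{L1} and a change of variables give
\begin{equation}\label{psi}
\int_0^\infty\psi_t(\tau)\,d\tau\le C\int_0^tf^*(r)\,dr.
\end{equation}
The function $\psi_t(\tau)$ is non-increasing in $\tau$ and non-decreasing in $t$. In particular, $\psi_t(t)\le\frac Ct\int_0^tf^*$, and this bound is non-increasing in $t$. Let $\varphi_0(\tau)=\sup_{r\ge\tau}\psi_r(r)$. On distinguishing the cases $r\le t$ and $r>t$, we find that
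$$\varphi_0(\tau)\le\psi_t(\tau)+\frac Ct\int_0^tf^*(r)\,dr\qquad\text{for }0<\tau\le t.$$
By \eqref{psi}, $\int_0^t\varphi_0\le C\int_0^tf^*$. Hence a suitable constant multiple $\varphi$ of $\varphi_0+f^*$ satisfies \eqref{major}. Since $\varphi_0$ is non-increasing,
$$\Phi(\tau)\le\tau^{\frac dn}\varphi_0(\tau)+C_4F(\tau)\le C\int_{\tau/2}^\infty r^{\frac dn-1}\varphi(r)\,dr.$$
Estimate \eqref{re} follows from this bound, Lemma \ref{Mk}(ii), and the inequality
$$|v|^*_\mu((d+1)s)\le w^*_\mu(s)+C_0\sum_{k=0}^{d-1}(M_kg_k)^*_\mu(s).$$
\end{proof}

\section{Sobolev inequalities}\label{ineq}

All the statements of this section apply to either of the boundary controls in Proposition \ref{controls}. They remain true if $\hi$ is replaced with $\hh$.

\begin{theorem}\label{reduction}{\bf[Reduction principle]}
Let $d<n$, let $\mu$ satisfy \eqref{frost} with $n-d\le\alpha\le n$, and let $\beta=\min\{\alpha,n-1\}$. Let $X$, $Y$, $Z_k$ be rearrangement-invariant spaces on $(0,\infty)$. Assume that, for every non-increasing function $\varphi\ge0$,
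\begin{align}
\Big\|\int_{s^{n/\alpha}}^\infty r^{\frac dn-1}\varphi(r)\,dr\Big\|_Y&\le K\|\varphi\|_X,\label{redX}\\
\Big\|\sup_{r\ge s^{\beta/\alpha}}r^{\frac k\beta}\varphi(r)\Big\|_Y&\le K\|\varphi\|_{Z_k},\label{redZ}
\end{align}
the latter for each $k$ such that $g_k\not\equiv0$. Then
\begin{equation}\label{red}
\|\nabla^hu\|_{Y(\Omega,\mu)}\le CK\Big(\|\nabla^mu\|_{X(\Omega)}+\sum_{k=0}^{d-1}\|g_k\|_{Z_k(\bo,\hc\beta)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 6.1 of \cite{CM1} requires $\alpha>n-1$ and five Hardy type conditions. The second of them is \eqref{redX}. The fourth and fifth imply \eqref{redZ}, because $\varphi(r)\le\frac1r\int_0^r\varphi$ and
\begin{equation}\label{supint}
r^{\frac k\beta}\varphi(r)\le C\int_{r/2}^r\tau^{\frac k\beta-1}\varphi(\tau)\,d\tau.
\end{equation}
The first, which rules out the optimal target for $X=L^1$, and the third are no longer needed.
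\end{remark}

The next theorem is our main result.

\begin{theorem}\label{main}{\bf[Sobolev inequality with measure]}
Let $\Omega$ be any open set in $\rn$, $n\ge2$. Let $0\le h<m$, $d=m-h$ and $1\le p<\frac nd$. Assume that $\mu$ satisfies \eqref{frost}, where
$$n-dp<\alpha\le n\quad\text{if }p>1,\qquad\qquad n-d\le\alpha\le n\quad\text{if }p=1.$$
Set
$$q=\frac{\alpha p}{n-dp},\qquad\beta_k=\min\{n-1,\alpha+kq\},\qquad p_k=\frac{\beta_kp}{n-(d-k)p}.$$
Then there exists a constant $C=C(n,m,p,\alpha,C_\mu)$ such that
\begin{equation}\label{main1}
\|\nabla^hu\|_{L^q(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}+\sum_{k=0}^{[\frac{d-1}2]}\|\nabla^{h+k}u\|_{L^{p_k}(\bo,\hc{\beta_k})}\Big)
\end{equation}
for every $u$ satisfying \eqref{class}. More generally, for every boundary control for $\nabla^hu$,
\begin{equation}\label{main2}
\|\nabla^hu\|_{L^q(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}+\sum_{k=0}^{d-1}\|g_k\|_{L^{p_k}(\bo,\hc{\beta_k})}\Big).
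\end{equation}
If $\alpha\ge n-1$, then $\beta_k=n-1$ for every $k$, and
\begin{equation}\label{main3}
\|\nabla^hu\|_{L^{q,\varrho}(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^{p,\varrho}(\Omega)}+\sum_{k=0}^{d-1}\|g_k\|_{L^{p_k,\varrho}(\bo,\hi)}\Big),
\end{equation}
provided that either $p>1$ and $1\le\varrho\le\infty$, or $p=\varrho=1$. In \eqref{main3}, $C$ may also depend on $\varrho$.
\end{theorem}

Inequality \eqref{new} is a special case of \eqref{main1}, and \eqref{cm} is a special case of \eqref{main2}.

To state the remaining results, set
$$\|g\|_{\exp L^b(\nu)}=\sup_{0<s<1}\big(1+\log\tfrac1s\big)^{-1/b}g^*_\nu(s).$$
For a finite measure $\nu$, this is equivalent to the usual exponential Orlicz norm. In contrast with \cite[Theorems 6.5 and 6.6]{CM1}, finiteness of $\hh(\bo)$ is not assumed below, and weak critical norms of $g_k$ suffice for $k\geq1$.

\begin{theorem}\label{limit}{\bf[Limiting and super-limiting inequalities]}
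Set
$$\mathcal R=\sum_{k=1}^{d-1}\|g_k\|_{L^{\frac{n-1}k,\infty}(\bo,\hi)}.$$
{\rm(i)} If $d<n$, $|\Omega|<\infty$, and $\mu$ satisfies \eqref{frost} with $n-1\le\alpha\le n$, then
$$\|\nabla^hu\|_{\exp L^{\frac n{n-d}}(\Omega,\mu)}\le C\Big(\big(1+|\Omega|^{1-\frac dn}\big)\|\nabla^mu\|_{L^{\frac nd}(\Omega)}+\|g_0\|_{\exp L^{\frac n{n-d}}(\bo,\hi)}+\mathcal R\Big).$$
{\rm(ii)} If $p\ge1$, $p>\frac nd$ and $|\Omega|<\infty$, then
$$\|\nabla^hu\|_{L^\infty(\Omega)}\le C\Big(|\Omega|^{\frac dn-\frac1p}\|\nabla^mu\|_{L^p(\Omega)}+\|g_0\|_{L^\infty(\bo)}+\mathcal R\Big).$$
If $p=1$ and $d=n$, this inequality holds for every $\Omega$, without the factor involving $|\Omega|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{reduction}]
We may assume that $f^*\in X$, so that Theorem \ref{rearrest} applies. By the Hardy--Littlewood--P\'olya principle, \eqref{major} implies $\|\varphi\|_X\le\|f^*\|_X$. Moreover, $\|\psi\|_Y\le c\|\psi(c\,\cdot)\|_Y$ for $c\ge1$. Both facts can be found in \cite{BS}. It remains to take the norm in $Y$ of both sides of \eqref{re}.
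\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One has $p_k=\frac{\beta_kq}{\alpha+kq}$. Hence, by Lemma \ref{Mk}(i),
$$\|M_kg_k\|_{L^q(\mu)}\le C\|g_k\|_{L^{p_k}(\hc{\beta_k})}.$$
If $p=1$, inequality \eqref{main2} follows from Theorem \ref{L1} with $f_2=0$, since $L^{q,1}\subset L^q$. If $p>1$, then $q>p$ and $\alpha=q(\frac np-d)$. Under these conditions Adams' theorem \cite{Ad1} (see also \cite[Section 7.2]{AH}) asserts that $\|I_df\|_{L^q(\mu)}\le C\|f\|_{L^p}$. Since $W_df\le CI_df$, inequality \eqref{main2} follows from Theorem \ref{pointwise}. Proposition \ref{controls}(i) then gives \eqref{main1}.

To prove \eqref{main3}, apply Theorem \ref{reduction} with $X=L^{p,\varrho}$, $Y=L^{q,\varrho}$ and $Z_k=L^{p_k,\varrho}$. Condition \eqref{redZ} with $k=0$ amounts to a change of variables. By \eqref{supint} and a change of variables, the other conditions reduce to Hardy's inequality
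$$\Big\|t^a\int_t^\infty\psi(r)\,\frac{dr}r\Big\|_{L^\varrho(dt/t)}\le\frac1a\,\|t^a\psi(t)\|_{L^\varrho(dt/t)},$$
with $a=\frac\alpha{nq}$ for \eqref{redX}, and $a=\frac\alpha{(n-1)q}$ for \eqref{redZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
(i) The terms with $k\ge1$ in \eqref{re} are bounded by $\mathcal R$. By H\"older's inequality and \eqref{major}, if $0<\tau<1$, then
$$\int_\tau^\infty r^{\frac dn-1}\varphi(r)\,dr\le\big(\log\tfrac1\tau\big)^{1-\frac dn}\|\varphi\|_{L^{\frac nd}}+\|\varphi\|_{L^1}\le\Big(\big(\log\tfrac1\tau\big)^{1-\frac dn}+|\Omega|^{1-\frac dn}\Big)\|f\|_{L^{\frac nd}}.$$
The conclusion follows from \eqref{re}.

(ii) By \eqref{gB}, $\sum_kM_kg_k\le\|g_0\|_{L^\infty}+C\mathcal R$. By H\"older's inequality,
$$2^{j(d-1)}A(f,B_{2^j}(x))\le C2^{j(d-\frac np)}\|f\|_{L^p}.$$
If $p>\frac nd$, sum over $2^j\le C|\Omega|^{1/n}$ and apply Theorem \ref{pointwise}. If $p=1$ and $d=n$, use instead the bound $W_nf\le C\|f\|_{L^1}$, which follows from \eqref{strongW}.
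\end{proof}

\section{Sharpness of results}\label{sharp}

We first account for the discrepancy with \cite{CM1}. We then examine the order of the traces, the range of $\alpha$, and the hypotheses of the reduction principle.

\begin{example}\label{exCM}
The domain proposed in \cite[Example 7.1]{CM1} as a counterexample to \eqref{second} is a chain of solids which, up to negligible corrections, have the form $\{|x'|<x_n^b,\ 0<x_n<H\}$. The trial function is $1-x_n/H$. Such a solid has volume of order $H^{(n-1)b+1}$, and the boundary norm is computed there as if the lateral area were of order $H^{(n-2)b+1}$. With these values, the ratio of the interior norm of $u$ to its boundary norm is a positive power of $H^{b-1}$. A counterexample thus requires $H^{b-1}\to\infty$.

In that regime, however, the solid is much wider than it is high, and its lateral area is of order $H^{(n-1)b}$. The ratio is then a positive power of $H^{1-b}$, and tends to $0$.
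\end{example}

\begin{example}\label{exorder}
The highest order of traces in \eqref{main1} is $h+i=[\frac{m+h-1}2]$, where $i=[\frac{d-1}2]$. We show that it cannot be lowered, even if traces of order less than $h$ are admitted. Precisely, if $q>1$, no inequality
\begin{equation}\label{false}
\|\nabla^hu\|_{L^q(\Omega)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}+\sum_{0\le j<h+i}\|\nabla^ju\|_{L^{s_j}(\bo)}\Big)
\end{equation}
holds with $C$ independent of $\Omega$, whatever the exponents $p$ and $s_j$ are.

Let $U$ be a polynomial of degree $h+2i\le m-1$ with $\partial_{x_n}^hU=(1-|x|^2)^i$. For $h=0$, this is the polynomial used in \cite[Example 7.4]{CM1}. Given $0<\delta<1$, let
$$\Omega=\{|x'|^2+x_n^2/\delta^2<1\},\qquad u(x)=\delta^hU(x',x_n/\delta).$$
Then $\nabla^mu=0$ and $\|\nabla^hu\|_{L^q(\Omega)}\ge c\,\delta^{1/q}$. Consider a derivative of $u$ of order less than $h+i$. If it involves at least $h$ differentiations in $x_n$, it vanishes on $\bo$. Otherwise, it is bounded by $C\delta$. Since $\hh(\bo)\le C$, inequality \eqref{false} fails as $\delta\to0$.

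Consequently, Lebesgue norms of the traces up to the order $[\frac{m-1}2]$ can replace the upper gradients in \eqref{cm} exactly when $h=0$, or $h=1$ and $m$ is odd.
\end{example}

\begin{example}\label{exrange}
Let $h=0$. The range of $\alpha$ in Theorem \ref{main} cannot be enlarged, even for $\Omega=\rn$. If $0<\alpha<n-mp$, then $q<p$. Let $\mu$ be the Lebesgue measure on $N$ unit balls, so far apart that $C_\mu$ is independent of $N$, and place a translate of a fixed bump function in each ball. Inequality \eqref{main1} would give $N^{1/q}\le CN^{1/p}$ for every $N$.

If $p>1$ and $\alpha=n-mp$, take a compact set of positive and finite $\mathcal H^\alpha$ measure. It supports a nonzero measure satisfying \eqref{frost}, by Frostman's lemma, and has zero $(m,p)$-capacity \cite[Section 5.1]{AH}. Thus \eqref{main1} fails again.

Contents of dimension less than $n-1$ are unavoidable when $\alpha<n-1$. Let $\alpha<\beta\le n-1$, let $\Omega$ consist of $[\delta^{-\beta}]$ sufficiently distant balls of radius $\delta$, and take $d\mu=\delta^{\alpha-n}dx$ and $u=1$. As $\delta\to0$, the quantities $C_\mu$, $\hc\beta(\bo)$ and $\hh(\bo)$ stay bounded, whereas $\mu(\Omega)\to\infty$.
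\end{example}

\begin{example}\label{exred}
Let $h=0$, $m<n$ and $n-1\le\alpha\le n$. Suppose that \eqref{red} holds for every $\Omega$, $\mu$ and $u$, with the boundary control of Proposition \ref{controls}(i), and with a constant which is independent of $\Omega$ and $u$ and depends on $\mu$ only through $C_\mu$. We claim that \eqref{redX} holds, and that \eqref{redZ} holds for $k=0$ and $k=[\frac{m-1}2]$. Let $\varphi\ge0$ be finite and non-increasing.

For \eqref{redX}, take $\Omega=\rn$, $d\mu=|x|^{\alpha-n}dx$, and
$$u_N(x)=\sum_{|j|\le N}2^{jm}\varphi(2^{jn})\zeta(2^{-j}x),$$
where $\zeta\in C_0^\infty(B_2(0))$ is nonnegative and equals $1$ on $B_1(0)$. Then $|\nabla^mu_N(x)|\le C\varphi(2^{-n}|x|^n)$, whereas $u_N(x)$ increases to a limit not smaller than $c\int_{2^n|x|^n}^\infty r^{\frac mn-1}\varphi(r)\,dr$. The Fatou property of $Y$ and the boundedness of dilations give \eqref{redX}.

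For \eqref{redZ}, let $\Omega$ be a union of balls $B_{2^j}(x_j)$, $|j|\le N$, with disjoint closures. On $B_{2^j}(x_j)$, set
$$d\mu=2^{j(\alpha-n)}dx,\qquad u(x)=2^{jk}\varphi(2^{j(n-1)})\big(1-4^{-j}|x-x_j|^2\big)^k.$$
Then $C_\mu$ is independent of $N$, and $\nabla^mu=0$. For the two values of $k$ in question, all traces of order at most $[\frac{m-1}2]$ vanish, except that of order $k$. Its rearrangement, with respect to either $\hh$ or $\hi$, is at most $C\varphi(cs)$. On the other hand,
$$u^*_\mu(c\,2^{j\alpha})\ge c\,2^{jk}\varphi(2^{j(n-1)})\qquad\text{for }|j|\le N.$$
Letting $N\to\infty$ gives \eqref{redZ}.

For $m\le4$ no other value of $k$ occurs, so that the conditions of Theorem \ref{reduction} are necessary and sufficient. For $m\ge5$, we do not know to what extent the norms of the traces of the intermediate orders $0<k<[\frac{m-1}2]$ can be weakened.
\end{example}

\end{document}
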